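\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Cur}{{\mathcal C}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfN}{{\sf N}}
\newcommand{\sfC}{{\sf C}}
\newcommand{\sfW}{{\sf W}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
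\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Cheeger energies with respect to varying distances]
{A characterisation of the Gamma-convergence of Cheeger energies
with respect to varying distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Along a pointwise converging sequence of distances on a fixed Polish space, we
prove that the Cheeger \(p\)-energies Mosco-converge for every finite measure
if and only if the \(q\)-action of every injective curve converges, where \(q\)
is the conjugate exponent. No monotonicity is assumed, and the result covers
the total variation and extended distances. The condition is the same for all
\(p\in(1,\infty)\), is strictly stronger for \(p=1\), and implies the stability
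of infinitesimal Hilbertianity.
\end{abstract}
\maketitle

\section{Introduction}
The Cheeger \(p\)-energy \cite{Cheeger} is the counterpart of the
\(p\)-Dirichlet integral on a metric measure space. Lu\v{c}i\'{c} and
Pasqualetto \cite[Theorem 4.1]{LP21} proved that, for \(p\in(1,\infty)\), these
energies Mosco-converge along increasing sequences of complete distances that
induce the same topology as their limit. They also observed that convergence
can fail along decreasing sequences. In this paper we replace monotonicity by a
condition on the distances that is both necessary and sufficient.

To be specific, let \((\X,\sfd)\) be a complete separable metric space, and let
\(\sfd_i\) be continuous distances on \(\X\) converging pointwise to \(\sfd\).
Fix \(p\in[1,\infty)\), with conjugate exponent \(q\in(1,\infty]\). We call
\(q\)-action of a curve \(\gamma\) the \(L^q\)-norm \(\A_q^\sfd(\gamma)\) of its
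metric speed. We show in Theorem \ref{thm:main} that the Cheeger energies
\(\E_{\Ch,p}^{\sfd_i}\) Mosco-converge to \(\E_{\Ch,p}^\sfd\) for every finite
Borel measure on \(\X\) if and only if
\begin{equation}\label{eq:intro}
\A_q^{\sfd_i}(\gamma)\to\A_q^\sfd(\gamma),\quad\text{ for every injective curve }
\gamma\text{ in }\X.
\end{equation}
For \(p>1\), this condition turns out not to depend on \(p\). It says that each
injective curve with unit \(\sfd\)-speed is \(\sfd_i\)-Lipschitz, uniformly for
large \(i\), and that its \(\sfd_i\)-speed tends to \(1\) in measure. No
uniformity with respect to the curve is required. For \(p=1\), where the energy
is the total variation, the \(\sfd_i\)-Lipschitz constants of such a curve have
to tend to \(1\).

The theorem applies also to extended distances, such as the Cameron--Martin
distance on the Wiener space, once pointwise convergence is replaced by a
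\(\Gamma\)-lim inf inequality for the distances. The sufficiency of
\eqref{eq:intro} holds for semidistances as well, and for a given measure one
can discard a family of curves of zero \(p\)-modulus. Infinite measures are
treated in Corollary \ref{cor:infinite}. Condition \eqref{eq:intro} is automatic
when \(\sfd_i\leq\sfd\), so \cite[Theorem 4.1]{LP21} is a special case. For
approximations from above we obtain an exact criterion (Remark
\ref{rmk:one-sided}). We also deduce that infinitesimal Hilbertianity
\cite{Gigli15} is stable under \eqref{eq:intro}. Example \ref{ex:star} shows that
the characterisation is false without the word `injective'.
\medskip

The earlier results on Mosco-convergence closest to ours assume either
monotonicity or a curvature bound. For \(p=2\), increasing families of
semidistances with an extended limit were treated by
Ambrosio--Erbar--Savar\'{e} \cite[Section 9]{AES}, and inverse limits by
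Suzuki--Yokota \cite[Theorem 4.6]{SY}. (The former paper allows nets and
non-Polish topologies, which we do not consider.) For spaces satisfying
curvature-dimension conditions, where the measures may vary too, see
\cite{GMS,AH,NRV}. The \(\Gamma\)-lim sup inequality alone is known to need
neither assumption: see \cite[Theorem 4.4]{Gigli23} for measured
Gromov--Hausdorff limits, and \cite{GV,GSV} for much weaker convergences when
\(p=2\). Our contribution is to determine exactly when the \(\Gamma\)-lim inf
inequality holds for all measures; we are not aware of a previous result of
this kind. It may be compared with \cite{BDF,EP}, where the convergence of
uniformly bi-Lipschitz length distances is characterised by the
\(\Gamma\)-convergence of their length functionals. By Example
\ref{ex:interval}, neither that property nor the pointwise convergence of
lengths is enough for the Cheeger energies to converge.
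\medskip

Let us finally outline the proof. We use the duality between Cheeger energies
and measures on curves, which goes back to \cite{AGS,ADM} and, for extended
distances, to \cite{Savare}. It was applied to \(\Gamma\)-lim inf inequalities
in \cite{NRV}. We prove the version we need (Proposition \ref{prop:duality}) by
adapting the method of \cite{LP23}, and this also yields the recovery
sequences. The new arguments are in Section \ref{s:arcs}. By varying the
parametrisation of an injective curve, we upgrade \eqref{eq:intro} to an
inequality with an arbitrary integrable weight. We then choose the weight
according to the barycenter of a given measure on curves, erase the loops of
each curve, and conclude by Egorov's theorem. Conversely, from an injective
curve violating \eqref{eq:intro} we construct a measure on its image for which
the \(\Gamma\)-lim inf inequality fails.

\section{Preliminaries}
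Throughout, \((\X,\tau)\) is a Polish space, and topological and Borel notions
refer to \(\tau\) unless otherwise stated. We fix \(p\in[1,\infty)\) and denote
by \(q\in(1,\infty]\) its conjugate exponent.

An \emph{admissible semidistance} is a function
\(\rho\colon\X\times\X\to[0,+\infty]\) of the form
\begin{equation}\label{eq:admissible}
\rho(x,y)=\sup_{u\in\mathcal U}|u(x)-u(y)|,\quad\text{ for some non-empty family }
\mathcal U\subseteq C_b(\X).
\end{equation}
Such a function is lower semicontinuous. We call it an \emph{admissible
distance} if \(\rho(x,y)>0\) for \(x\neq y\). Let \(\Lip_\rho(u;E)\) be the
infimum of all \(L>0\) such that \(|u(x)-u(y)|\leq L\rho(x,y)\) for \(x,y\in E\),
and let \(\Lip_\rho(u)\coloneqq\Lip_\rho(u;\X)\). We set
\[
\LIP_\rho(\X)\coloneqq\big\{u\in C_b(\X)\;\big|\;\Lip_\rho(u)<+\infty\big\},
\]
and we denote by \(\tau(\rho)\subseteq\tau\) the topology generated by these
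functions. The \emph{asymptotic slope} of \(u\in\LIP_\rho(\X)\) is the bounded
upper semicontinuous function
\[
\lip_a^\rho(u)(x)\coloneqq\inf\big\{\Lip_\rho(u;U)\;\big|\;x\in U\in\tau(\rho)\big\}.
\]
Every finite continuous semidistance \(\rho\) is admissible, as one sees from
the functions \(\rho(\cdot,x)\wedge n\). In that case \(\tau(\rho)\) is generated
by the open balls \(B_r^\rho(x)\), and \(\lip_a^\rho\) has its usual meaning.

\begin{remark}\label{rmk:countable}
Let \(\rho\) be admissible. Applying the Lindel\"{o}f property to the open sets
\(\{\rho>r\}\), with \(r\) rational, we can replace \(\mathcal U\) in
\eqref{eq:admissible} by a sequence \((u_k)_k\). Then the bounded continuous
semidistances \(\rho^{(n)}(x,y)\coloneqq\max_{k\leq n}|u_k(x)-u_k(y)|\) increase
to \(\rho\). Any \(\rho^{(n)}\)-Lipschitz function belongs to
\(\LIP_\rho(\X)\), with no larger Lipschitz constant.
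\fr\end{remark}

If the components of \(u=(u_1,\ldots,u_n)\) belong to \(\LIP_\rho(\X)\) and
satisfy \(\Lip_\rho(u_k)\leq 1\), then for every \(F\in C^1(\R^n)\) we have
\(F\circ u\in\LIP_\rho(\X)\) and
\begin{equation}\label{eq:chain}
\lip_a^\rho(F\circ u)\leq|\nabla F|_1\circ u,\quad\text{ where }
|\nabla F|_1\coloneqq|\partial_1F|+\dots+|\partial_nF|.
\end{equation}
This follows from the mean value theorem on small open cubes, whose preimages
are in \(\tau(\rho)\).
\medskip

From now on, \emph{\(\sfd\) is a complete admissible distance with
\(\tau(\sfd)=\tau\)}, and \emph{\((\sfd_i)_{i\in\N}\) is a sequence of admissible
semidistances}. Thus \((\X,\tau,\sfd)\) is a complete extended
metric-topological space in the sense of \cite{AES}, and \(\sfd\)-convergence
implies \(\tau\)-convergence. The main example is a complete separable metric
space with its own topology.

Let \(\mm\) be a \(\sigma\)-finite Borel measure on \(\X\), and write
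\(\|\cdot\|_p\) for the norm of \(L^p(\mm)\). For \(\rho\) admissible and
\(f\in L^p(\mm)\), we put
\[
\sfN^\rho(f)=\sfN_\mm^\rho(f)\coloneqq\inf\Big\{\limi_{n\to\infty}
\|\lip_a^\rho(u_n)\|_p\;\Big|\;u_n\in\LIP_\rho(\X)\cap L^p(\mm),\ \|u_n-f\|_p\to0\Big\}.
\]
This is a lower semicontinuous seminorm with values in \([0,+\infty]\). The
\emph{Cheeger \(p\)-energy} is
\(\E_{\Ch,p}^\rho\coloneqq\frac1p(\sfN^\rho)^p\). On a metric measure space,
multiplication by \(1\)-Lipschitz cut-offs shows that the \(u_n\) may be taken
with bounded support. Hence this is the energy considered in \cite{LP21} when
\(p>1\). When \(p=1\) it is the total variation; see \cite{ADM,APS}. We say that
\((\X,\rho,\mm)\) is \emph{infinitesimally Hilbertian} if \(\E_{\Ch,2}^\rho\) is
a quadratic form.

The \emph{Mosco-convergence} of \(\E_{\Ch,p}^{\sfd_i}\) to \(\E_{\Ch,p}^\sfd\) in
\(L^p(\mm)\) amounts to two properties:
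\begin{itemize}
\item[(M1)] \(\sfN^\sfd(f)\leq\limi_i\sfN^{\sfd_i}(f_i)\) whenever
\(f_i\rightharpoonup f\) weakly in \(L^p(\mm)\).
\item[(M2)] Each \(f\in L^p(\mm)\) is the strong limit of a sequence with
\(\lims_i\sfN^{\sfd_i}(f_i)\leq\sfN^\sfd(f)\).
\end{itemize}
For \emph{\(\Gamma\)-convergence}, (M1) is required only along strongly
converging sequences. Let
\[
\sfN^+(f)\coloneqq\inf\Big\{\lims_{i\to\infty}\sfN^{\sfd_i}(f_i)\;\Big|\;
\|f_i-f\|_p\to0\Big\}.
\]
By a diagonal argument, the infimum is attained and \(\sfN^+\) is lower
semicontinuous. In particular, (M2) is equivalent to \(\sfN^+\leq\sfN^\sfd\).
\medskip

A \emph{curve} is a continuous map \(\gamma\colon[a,b]\to\X\) with \(a<b\), and
an \emph{arc} is an injective curve. For \(r\in[1,\infty]\), the
\emph{\(r\)-action} of \(\gamma\) with respect to \(\rho\) is
\begin{equation}\label{eq:action}
\A_r^\rho(\gamma)\coloneqq\sup_{a=t_0<\dots<t_n=b}\bigg\|\sum_{k=1}^n
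\frac{\rho(\gamma_{t_{k-1}},\gamma_{t_k})}{t_k-t_{k-1}}\,\one_{(t_{k-1},t_k)}
\bigg\|_{L^r(a,b)}\in[0,+\infty].
\end{equation}
The norm does not decrease when the partition is refined. Note that
\(\A_1^\rho\) is the length and \(\A_\infty^\rho\) is the Lipschitz constant. We
use some standard facts from \cite{AT04} and \cite[Section 3.1]{AES}. If
\(\gamma\) is \(\rho\)-absolutely continuous, its metric speed
\(|\dot\gamma|_\rho\) exists a.e., and \(\A_r^\rho(\gamma)\) is the
\(L^r\)-norm of the speed. Otherwise, \(\A_r^\rho(\gamma)=+\infty\) for every
\(r>1\). In the absolutely continuous case we have
\begin{equation}\label{eq:upper_grad}
|u(\gamma_b)-u(\gamma_a)|\leq\int_a^b\lip_a^\rho(u)(\gamma_t)\,|\dot\gamma_t|_\rho\,\d t,
\quad\text{ for every }u\in\LIP_\rho(\X).
\end{equation}
For \(g\colon\X\to[0,+\infty]\) Borel and \(\gamma\) a \(\sfd\)-Lipschitz curve,
we write \(\int_\gamma g\coloneqq\int_a^bg(\gamma_t)|\dot\gamma_t|_\sfd\,\d t\).
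A \emph{unit arc} is a \(\sfd\)-Lipschitz arc \(\sigma\colon[0,\ell]\to\X\) with
\(|\dot\sigma|_\sfd=1\) a.e. Given \(\mm\), a property holds for
\emph{\(p\)-almost every} unit arc if there is a Borel function \(g_0\geq0\) in
\(L^p(\mm)\) such that the property holds whenever \(\int_\sigma g_0<+\infty\).
This is the usual description of families of zero \(p\)-modulus.

\begin{remark}\label{rmk:loops}
Let \(\gamma\) be a \(\sfd\)-Lipschitz curve with distinct endpoints. Its image
\(K\) is \(\sfd\)-compact, so by the Arzel\`{a}--Ascoli theorem there is a
shortest curve in \(K\) with the same endpoints. Its arclength parametrisation
\(\sigma\) is injective by minimality, hence a unit arc. The area formula for
curves gives
\[
\int_\sigma g\leq\int_Kg\,\d\mathcal H^1_\sfd\leq\int_\gamma g,
\quad\text{ for every Borel function }g\colon\X\to[0,+\infty].
\]
We will not need to choose \(\sigma\) measurably in \(\gamma\).
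\fr\end{remark}

Let \(\Cur\) be the set of curves \(\gamma\colon[0,1]\to\X\) with
\(\A_\infty^\sfd(\gamma)\leq1\), and let \(\e_t(\gamma)\coloneqq\gamma_t\). Since
\(\sfd\) is lower semicontinuous, \(\Cur\) is closed in the Polish space
\(C([0,1];\X)\), and \(\gamma\mapsto\int_\gamma g\) is Borel on \(\Cur\). We
will construct measures on \(\Cur\) by means of the following superposition
principle, in which \(\R^\N\) has the product topology.

\begin{theorem}[{\cite[Theorem 7.1]{AT14}}]\label{thm:superposition}
Let \((\nu_t)_{t\in[0,1]}\) be a weakly continuous family of Borel probability
measures on \(\R^\N\), and let \(c_k\colon[0,1]\times\R^\N\to\R\), \(k\in\N\), be
bounded Borel functions. Suppose that, for every \(C_b^1\) function \(F\) of
finitely many coordinates,
\[
\frac{\d}{\d t}\int F\,\d\nu_t=\int\sum_k c_k(t,\cdot)\,\partial_kF\,\d\nu_t
\quad\text{ in the sense of distributions on }(0,1).
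\]
Then there is a Borel probability measure \(\boldsymbol\eta\) on
\(C([0,1];\R^\N)\) with \((\e_t)_\#\boldsymbol\eta=\nu_t\) for all \(t\),
concentrated on curves \(\omega\) whose coordinates are absolutely continuous
and satisfy \(\dot\omega_k(t)=c_k(t,\omega(t))\) for a.e.\ \(t\).
\end{theorem}

\section{An approximation result}
In this section \(\mm\) is finite. We construct recovery sequences
(Proposition \ref{prop:limsup}) under either of the following hypotheses:
\begin{itemize}
\item[(H1)] \(\sfd\) is finite and continuous, and \(\sfd_i(x,y)\to\sfd(x,y)\)
for every \(x,y\in\X\).
\item[(H2)] \(\sfd(x,y)\leq\limi_i\sfd_i(x_i,y_i)\) whenever \(x_i\to x\) and
\(y_i\to y\).
\end{itemize}
By the lower semicontinuity of admissible semidistances, (H2) holds if
\(\sfd_i\nearrow\sfd\), and also if \(\sfd_i\geq\sfd\) for all \(i\).

The principle that recovery sequences exist as soon as \(1\)-Lipschitz functions
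can be approximated is found in \cite{GV,GSV}. We give full proofs because we
need all \(p\geq1\) in the extended setting. The first step is a variant of
\cite[Lemma 3.2]{LP21}.

\begin{lemma}\label{lem:approx}
Assume {\rm(H1)} or {\rm(H2)}. Let \(u\in\LIP_\sfd(\X)\) satisfy
\(\Lip_\sfd(u)\leq1\) and \(|u|\leq M\). Then there are
\(u_i\in\LIP_{\sfd_i}(\X)\) with \(\Lip_{\sfd_i}(u_i)\leq1\), \(|u_i|\leq M\), and
\(\|u_i-u\|_1\to0\).
\end{lemma}
\begin{proof}
Let \(\delta_i\) be the infimum of \(\|g-u\|_1\) among all
\(g\in\LIP_{\sfd_i}(\X)\) with \(\Lip_{\sfd_i}(g)\leq1\) and \(|g|\leq M\). We have
to show that \(\delta_i\to0\).

Assume (H1). Take a dense sequence \((x_j)_j\) in \(\X\) and consider the
\([-M,M]\)-valued functions
\[
u[\rho,k]\coloneqq M\wedge\min_{j\leq k}\big(u(x_j)+\rho(\cdot,x_j)\big).
\]
Each \(u[\sfd_i^{(n)},k]\) is a competitor for \(\delta_i\). Letting first
\(n\to\infty\) and then \(i\to\infty\), dominated convergence gives
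\(\lims_i\delta_i\leq\|u[\sfd,k]-u\|_1\). Since \(u[\sfd,k]\searrow u\) as
\(k\to\infty\), the claim follows.

Assume (H2). Fix \(\eps>0\) and a non-empty compact set \(K\) with
\(\mm(\X\setminus K)\leq\eps\). For all large \(i\),
\begin{equation}\label{eq:almost_Lip}
u(x)-u(y)<\sfd_i(x,y)+\eps,\quad\text{ for every }x,y\in K.
\end{equation}
Otherwise, compactness and (H2) would give \(x,y\in K\) with
\(u(x)-u(y)\geq\sfd(x,y)+\eps\). Fix such an index \(i\). The open sets
\(\{(x,y)\,|\,u(x)-u(y)<\sfd_i^{(n)}(x,y)+\eps\}\) increase with \(n\) and cover
\(K\times K\), so \eqref{eq:almost_Lip} holds with some \(\sfd_i^{(n)}\) in place
of \(\sfd_i\). Then
\[
g\coloneqq M\wedge\min_{y\in K}\big(u(y)+\sfd_i^{(n)}(\cdot,y)\big)
\]
is a competitor with \(u-\eps\leq g\leq u\) on \(K\). Hence
\(\delta_i\leq(\mm(\X)+2M)\eps\).
\end{proof}

By Remark \ref{rmk:countable}, we can fix \((\varphi_k)_k\subseteq C_b(\X)\) with
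\(\sfd(x,y)=\sup_k|\varphi_k(x)-\varphi_k(y)|\). Let
\(\Phi\coloneqq(\varphi_k)_k\colon\X\to\R^\N\) and
\(\Phi^n\coloneqq(\varphi_1,\ldots,\varphi_n)\). For \(f\in L^p(\mm)\), define
\[
\sfC(f)\coloneqq\inf\Big\{\limi_{j\to\infty}\big\||\nabla F_j|_1\circ\Phi^{n_j}\big\|_p
\;\Big|\;n_j\in\N,\ F_j\in C^1(\R^{n_j}),\ \|F_j\circ\Phi^{n_j}-f\|_p\to0\Big\}.
\]
A \emph{normalised plan} is a finite Borel measure \(\pi\) on \(\Cur\) such that
\((\e_0)_\#\pi\) and \((\e_1)_\#\pi\) have densities in \(L^q(\mm)\), and such
that for some Borel \(\beta\colon\X\to[0,+\infty)\) with \(\|\beta\|_q\leq1\) we
have
\begin{equation}\label{eq:barycenter}
\int\bigg(\int_\gamma g\bigg)\d\pi(\gamma)\leq\int g\beta\,\d\mm,
\quad\text{ for every Borel function }g\colon\X\to[0,+\infty].
\end{equation}
For such a plan, \(f\mapsto\int\big(f(\gamma_1)-f(\gamma_0)\big)\d\pi(\gamma)\) is
a continuous linear functional on \(L^p(\mm)\). We denote by \(\sfW(f)\) its
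supremum over all normalised plans.

\begin{proposition}\label{prop:duality}
We have \(\sfN^\sfd=\sfC=\sfW\) on \(L^p(\mm)\).
\end{proposition}
\begin{proof}
By \eqref{eq:upper_grad}, \eqref{eq:barycenter}, and H\"{o}lder's inequality,
\(\sfW(u)\leq\|\lip_a^\sfd(u)\|_p\) for \(u\in\LIP_\sfd(\X)\). Since \(\sfW\) is
lower semicontinuous, \(\sfW\leq\sfN^\sfd\). Moreover, \(\sfN^\sfd\leq\sfC\) by
\eqref{eq:chain}.

It remains to show that \(\sfC\leq\sfW\). Being a lower semicontinuous
\([0,+\infty]\)-valued seminorm, \(\sfC\) is the supremum of the continuous
linear functionals below it. Fix then \(h\in L^q(\mm)\) with
\(\int hf\,\d\mm\leq\sfC(f)\) for all \(f\). It suffices to find a normalised plan
with \((\e_1)_\#\pi-(\e_0)_\#\pi=h\mm\).

\noindent\textsc{Step 1: Construction of a vector field.}
For \(F\in C^1(\R^n)\) we have
\(\big|\int h\,F\circ\Phi^n\,\d\mm\big|\leq\big\||\nabla F|_1\circ\Phi^n\big\|_p\).
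Thus \(\nabla F\circ\Phi^n\mapsto\int h\,F\circ\Phi^n\,\d\mm\) is a well-defined
linear functional of norm at most \(1\) on a subspace of
\(L^p(\mm;(\R^n,|\cdot|_1))\). By the Hahn--Banach theorem, it is represented by
functions \(z_1^n,\ldots,z_n^n\) such that \(\beta^n\coloneqq\max_k|z_k^n|\)
satisfies \(\|\beta^n\|_q\leq1\). Along a diagonal subsequence, \(\beta^n\) and
each \(z_k^n\) converge weakly\(^*\) in \(L^q(\mm)\) to some \(\beta\) and
\(z_k\). Then \(\|\beta\|_q\leq1\), \(|z_k|\leq\beta\), and
\begin{equation}\label{eq:divergence}
\int h\,F\circ\Phi^n\,\d\mm=\sum_{k=1}^n\int z_k\,\partial_kF\circ\Phi^n\,\d\mm,
\quad\text{ for every }n\in\N\text{ and }F\in C^1(\R^n).
\end{equation}
We choose finite Borel representatives of \(h,\beta,z_k\) with
\(|z_k|\leq\beta\) everywhere.

\noindent\textsc{Step 2: Superposition.}
Let \(r_t\coloneqq\beta+(1-t)h^-+th^+\), so that \(\partial_tr_t=h\). Taking
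\(F=1\) in \eqref{eq:divergence}, we see that \(Z\coloneqq\int r_t\,\d\mm\) does
not depend on \(t\). If \(Z=0\), then \(h=0\) and we take \(\pi=0\). Suppose
\(Z>0\). The map \(\Phi\) is continuous and injective, so by the Lusin--Souslin
theorem it has Borel image and Borel inverse. With the convention \(0/0=0\), set
\[
\nu_t\coloneqq Z^{-1}\Phi_\#(r_t\mm),\qquad
c_k(t,\Phi(x))\coloneqq z_k(x)/r_t(x),
\]
and \(c_k(t,\cdot)\coloneqq0\) outside \(\Phi(\X)\). Then \(|c_k|\leq1\), and
\eqref{eq:divergence} is the continuity equation required by Theorem
\ref{thm:superposition}. Let \(\boldsymbol\eta\) be the measure given by that
theorem.

\noindent\textsc{Step 3: Construction of the plan.}
For \(\boldsymbol\eta\)-a.e.\ \(\omega\), all coordinates of \(\omega\) are
\(1\)-Lipschitz, and \(\omega(t)\in\Phi(\X)\) for all rational \(t\). Hence
\(t\mapsto\Phi^{-1}(\omega(t))\) is \(1\)-Lipschitz with respect to \(\sfd\) on
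the rationals. By completeness it extends to some \(\gamma\in\Cur\), and
\(\Phi\circ\gamma=\omega\) by continuity. The map \(\omega\mapsto\gamma\) is
Borel, again by the Lusin--Souslin theorem. Let \(\pi\) be the image of
\(Z\boldsymbol\eta\) under this map. Then \((\e_t)_\#\pi=r_t\mm\), with
\(r_t\in L^q(\mm)\) and \(r_1-r_0=h\). For \(\pi\)-a.e.\ \(\gamma\) and all
\(s<s'\),
\[
\sfd(\gamma_s,\gamma_{s'})=\sup_k|\omega_k(s')-\omega_k(s)|
\leq\int_s^{s'}\frac{\beta(\gamma_t)}{r_t(\gamma_t)}\,\d t.
\]
Thus \(|\dot\gamma_t|_\sfd\leq\beta(\gamma_t)/r_t(\gamma_t)\) for a.e.\ \(t\), and
\eqref{eq:barycenter} follows from Fubini's theorem.
\end{proof}

\begin{proposition}\label{prop:limsup}
If {\rm(H1)} or {\rm(H2)} holds, then {\rm(M2)} holds.
\end{proposition}
\begin{proof}
Fix \(F\in C^1(\R^n)\). Applying Lemma \ref{lem:approx} to
\(\varphi_1,\ldots,\varphi_n\), we get equibounded maps
\(\Phi_i^n\colon\X\to\R^n\) converging to \(\Phi^n\) in measure, whose components
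are continuous and \(1\)-Lipschitz with respect to \(\sfd_i\). Hence
\(F\circ\Phi_i^n\to F\circ\Phi^n\) in \(L^p(\mm)\), and \eqref{eq:chain} gives
\[
\sfN^+(F\circ\Phi^n)\leq\lim_{i\to\infty}\big\||\nabla F|_1\circ\Phi_i^n\big\|_p
=\big\||\nabla F|_1\circ\Phi^n\big\|_p.
\]
Since \(\sfN^+\) is lower semicontinuous, we conclude that
\(\sfN^+\leq\sfC=\sfN^\sfd\).
\end{proof}

\section{Arcs and the \texorpdfstring{\(\Gamma\)}{Gamma}-lim inf inequality}\label{s:arcs}
We now relate (M1) to the actions of arcs. No convergence of \(\sfd_i\) to
\(\sfd\) is assumed in this section.

We call a unit arc \(\sigma\colon[0,\ell]\to\X\) \emph{\(\infty\)-regular} if
\(\lims_i\A_\infty^{\sfd_i}(\sigma)\leq1\). For \(q<\infty\), we call it
\emph{\(q\)-regular} if \(\lims_i\A_\infty^{\sfd_i}(\sigma)<+\infty\) and the
speeds \(v_i\coloneqq|\dot\sigma|_{\sfd_i}\), which are then defined for large
\(i\), satisfy
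\begin{equation}\label{eq:weights}
\lims_{i\to\infty}\int_0^\ell\psi\,v_i^q\,\d s\leq\int_0^\ell\psi\,\d s,
\quad\text{ for every non-negative }\psi\in L^1(0,\ell).
\end{equation}
The weights \(\psi\) correspond to the reparametrisations of \(\sigma\), as the
next proof shows.

\begin{lemma}\label{lem:regular}
Every unit arc is \(q\)-regular if and only if
\begin{equation}\label{eq:usc_action}
\lims_{i\to\infty}\A_q^{\sfd_i}(\gamma)\leq\A_q^\sfd(\gamma),
\quad\text{ for every arc }\gamma.
\end{equation}
\end{lemma}
\begin{proof}
Only arcs \(\gamma\colon[a,b]\to\X\) with \(\A_q^\sfd(\gamma)<+\infty\) matter in
\eqref{eq:usc_action}. Each of them has the form \(\sigma\circ S\), where
\(\sigma\colon[0,\ell]\to\X\) is a unit arc and
\(S(t)\coloneqq\int_a^t|\dot\gamma|_\sfd\) is an absolutely continuous increasing
bijection onto \([0,\ell]\). For \(q=\infty\), the statement follows from
\(\A_\infty^\sfd(\sigma)=1\) and
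\(\A_\infty^{\sfd_i}(\gamma)\leq\A_\infty^{\sfd_i}(\sigma)\A_\infty^\sfd(\gamma)\).

Let \(q<\infty\). Let \(\sigma\) be a unit arc and \(S\colon[a,b]\to[0,\ell]\) any
absolutely continuous increasing bijection. If \(\sigma\) is \(\rho\)-absolutely
continuous, then so is \(\sigma\circ S\), with speed
\((|\dot\sigma|_\rho\circ S)S'\). Fixing a Borel version of \(S'\) and changing
variables, we get
\begin{equation}\label{eq:reparam}
\A_q^\rho(\sigma\circ S)^q=\int_0^\ell\psi_S\,|\dot\sigma|_\rho^q\,\d s,
\quad\text{ where }\psi_S\coloneqq(S'\circ S^{-1})^{q-1}.
\end{equation}
In particular, \(\int_0^\ell\psi_S\,\d s=\A_q^\sfd(\sigma\circ S)^q\). Hence the
\(q\)-regularity of all unit arcs implies \eqref{eq:usc_action}.

Conversely, assume \eqref{eq:usc_action} and fix a unit arc \(\sigma\). For large
\(i\) we have \(\A_q^{\sfd_i}(\sigma)<+\infty\), so \(\sigma\) is
\(\sfd_i\)-absolutely continuous, with speed \(v_i\). Given a non-negative
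\(\psi\in L^1(0,\ell)\) and \(\eps>0\), the function
\(s\mapsto\int_0^s(\psi+\eps)^{-1/(q-1)}\) is Lipschitz and has a.e.\ positive
derivative. Its inverse \(S\) is therefore absolutely continuous, and
\(\psi_S=\psi+\eps\) a.e. Applying \eqref{eq:usc_action} to \(\sigma\circ S\),
using \eqref{eq:reparam}, and letting \(\eps\searrow0\), we obtain
\eqref{eq:weights}.

Finally, suppose that \(\|v_{i_k}\|_{L^\infty}^q>4^k\) along a subsequence.
Choose \(\psi_k\geq0\) with integral \(2^{-k}\) that vanishes outside
\(\{v_{i_k}^q>4^k\}\). Then \(\psi\coloneqq\sum_k\psi_k\) is integrable and
\(\int_0^\ell\psi\,v_{i_k}^q\,\d s\geq2^k\), contradicting \eqref{eq:weights}.
Thus \(\lims_i\A_\infty^{\sfd_i}(\sigma)<+\infty\).
\end{proof}

\begin{proposition}\label{prop:liminf}
Let \(\mm\) be a finite Borel measure on \(\X\). If \(p\)-almost every unit arc
is \(q\)-regular, then {\rm(M1)} holds.
\end{proposition}
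\begin{proof}
Let \(f_i\rightharpoonup f\) weakly in \(L^p(\mm)\). By homogeneity, it suffices
to show that \(\limi_i\sfN^{\sfd_i}(f_i)<1\) implies \(\sfN^\sfd(f)\leq1\). We
pass to a subsequence, which preserves \(q\)-regularity, and change \(f_i\) by
at most \(1/i\) in \(L^p(\mm)\). In this way we can assume that
\(f_i\in\LIP_{\sfd_i}(\X)\) and that \(G_i\coloneqq\lip_a^{\sfd_i}(f_i)\) satisfies
\(\|G_i\|_p\leq1\). Fix a normalised plan \(\pi\), with \(\beta\) as in
\eqref{eq:barycenter}. By Proposition \ref{prop:duality}, we have to prove that
\begin{equation}\label{eq:goal}
\int\big(f(\gamma_1)-f(\gamma_0)\big)\d\pi(\gamma)\leq1.
\end{equation}

\noindent\textsc{Step 1: The auxiliary functions \(R_i\).}
Fix \(\eps>0\) and let \(w\coloneqq\beta+\eps\). Define Borel functions
\(R_i\colon\Cur\to[0,+\infty]\) and a constant \(\kappa_\eps\) by
\begin{align*}
R_i(\gamma)&\coloneqq\frac1p\int_\gamma\frac{G_i^p}{w}+\frac1q\int_\gamma w^{q-1},
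&\kappa_\eps&\coloneqq\frac1p+\frac1q\|w\|_q^q,&&\text{ if }p>1,\\
R_i(\gamma)&\coloneqq(1+\eps)\int_\gamma G_i,
&\kappa_\eps&\coloneqq1+\eps,&&\text{ if }p=1.
\end{align*}
By \eqref{eq:barycenter}, we have \(\int R_i\,\d\pi\leq\kappa_\eps\) for all \(i\).
Moreover, \(\lim_{\eps\searrow0}\kappa_\eps\leq1\).

\noindent\textsc{Step 2: An estimate along a single curve.}
We claim that the Borel functions
\[
D_i(\gamma)\coloneqq\big(f_i(\gamma_1)-f_i(\gamma_0)-R_i(\gamma)\big)^+
\]
converge to \(0\) at \(\pi\)-a.e.\ \(\gamma\). Let \(g_0\geq0\) in \(L^p(\mm)\) be
such that all unit arcs with \(\int_\sigma g_0<+\infty\) are \(q\)-regular. By
\eqref{eq:barycenter}, for \(\pi\)-a.e.\ \(\gamma\) we have
\(\int_\gamma g_0<+\infty\) and, if \(p>1\), also \(\int_\gamma w^{q-1}<+\infty\).
Fix such a curve. If \(\gamma_0=\gamma_1\), then \(D_i(\gamma)=0\). Otherwise, let
\(\sigma\colon[0,\ell]\to\X\) be the unit arc given by Remark \ref{rmk:loops}. It
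is \(q\)-regular, since \(\int_\sigma g_0\leq\int_\gamma g_0\). For large \(i\),
\eqref{eq:upper_grad} gives
\begin{equation}\label{eq:key}
f_i(\gamma_1)-f_i(\gamma_0)\leq\int_0^\ell G_i(\sigma_s)\,v_i(s)\,\d s.
\end{equation}
If \(p=1\), then for large \(i\) we have \(v_i\leq1+\eps\), and so
\(D_i(\gamma)=0\) by Remark \ref{rmk:loops}. If \(p>1\), the function
\(\psi\coloneqq w^{q-1}\circ\sigma\) is integrable. Young's inequality and Remark
\ref{rmk:loops} bound the right-hand side of \eqref{eq:key} by
\[
\frac1p\int_\sigma\frac{G_i^p}{w}+\frac1q\int_0^\ell\psi\,v_i^q\,\d s
\leq R_i(\gamma)+\frac1q\int_0^\ell\psi\,(v_i^q-1)\,\d s.
\]
Thus \(D_i(\gamma)\to0\) by \eqref{eq:weights}.

\noindent\textsc{Step 3: Conclusion.}
By Egorov's theorem, there are Borel sets \(\Cur_n\subseteq\Cur\) with
\(\pi(\Cur\setminus\Cur_n)\to0\), on each of which \(D_i\to0\) uniformly. The
endpoint marginals of \(\pi|_{\Cur_n}\) have densities in \(L^q(\mm)\). Therefore,
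by weak convergence,
\[\begin{split}
\int_{\Cur_n}\big(f(\gamma_1)-f(\gamma_0)\big)\d\pi(\gamma)
&=\lim_{i\to\infty}\int_{\Cur_n}\big(f_i(\gamma_1)-f_i(\gamma_0)\big)\d\pi(\gamma)\\
&\leq\lims_{i\to\infty}\int_{\Cur_n}(R_i+D_i)\,\d\pi\leq\kappa_\eps.
\end{split}\]
Letting \(n\to\infty\) and then \(\eps\searrow0\), we obtain \eqref{eq:goal}.
\end{proof}

For the converse we need functions that increase along a prescribed piece of an
arc and have zero asymptotic slope on the rest of it. This is where we use that
the curve is injective and that the distance separates points.

\begin{lemma}\label{lem:ramp}
Let \(\rho\) be an admissible distance and \(\gamma\colon[a,b]\to\X\) an arc. Let
\(a\leq s<t\leq b\) and \(0<\delta<\rho(\gamma_s,\gamma_t)\). Then there is
\(\zeta\in\LIP_\rho(\X)\) with \(0\leq\zeta\leq\delta\) such that
\[
\zeta\circ\gamma=0\text{ on }[a,s],\qquad\zeta\circ\gamma=\delta\text{ on }[t,b],
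\qquad\lip_a^\rho(\zeta)\circ\gamma\leq\one_{(s,t)}\text{ on }[a,b].
\]
\end{lemma}
\begin{proof}
First, given disjoint compact sets \(K\neq\emptyset\) and \(K'\), there is
\(\theta\in\LIP_\rho(\X)\) with values in \([0,1]\) that vanishes on a
\(\tau(\rho)\)-neighbourhood of \(K\) and equals \(1\) on \(K'\). Indeed, by
compactness \(\rho^{(n)}\geq2r\) on \(K\times K'\) for some \(n\in\N\) and \(r>0\),
and we can take \(\theta\coloneqq(\rho^{(n)}(\cdot,K)/r-1)^+\wedge1\).

By \eqref{eq:admissible}, there is \(u\in\LIP_\rho(\X)\) with
\(\Lip_\rho(u)\leq1\), \(u(\gamma_s)<0\), and \(u(\gamma_t)>\delta\). Choose
\(\eps>0\) so that \(u\circ\gamma<0\) on \([s-\eps,s]\cap[a,b]\) and
\(u\circ\gamma>\delta\) on \([t,t+\eps]\cap[a,b]\). Let \(\theta_0\) and
\(\theta_1\) be the functions constructed above for the pairs
\[
(K,K')=\big(\gamma([s,b]),\gamma([a,s-\eps])\big)\quad\text{ and }\quad
(K,K')=\big(\gamma([a,t]),\gamma([t+\eps,b])\big),
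\]
respectively, where \(K'\) may be empty. Take \(M>\sup|u|+\delta\) and set
\(g\coloneqq u+M(\theta_1-\theta_0)\). Then \(g<0\) on \(\gamma([a,s])\),
\(g>\delta\) on \(\gamma([t,b])\), and \(g=u\) on a \(\tau(\rho)\)-neighbourhood
of \(\gamma([s,t])\). Since \(\{g<0\}\) and \(\{g>\delta\}\) belong to
\(\tau(\rho)\), the function \(\zeta\coloneqq g^+\wedge\delta\) has the required
properties.
\end{proof}

To an arc \(\gamma\colon[a,b]\to\X\) we associate the finite measure
\[
\mm_\gamma\coloneqq\gamma_\#\big(\mathcal L^1|_{[a,b]}\big)
+\delta_{\gamma_a}+\delta_{\gamma_b}.
\]

\begin{proposition}\label{prop:necessity}
Suppose that each \(\sfd_i\) is an admissible distance. Let
\(\gamma\colon[a,b]\to\X\) be an arc and let \(\mm\coloneqq\mm_\gamma\). If
\(\sfN^\sfd(f)\leq\limi_i\sfN^{\sfd_i}(f_i)\) whenever \(f_i\to f\) strongly in
\(L^p(\mm)\), then \(\lims_i\A_q^{\sfd_i}(\gamma)\leq\A_q^\sfd(\gamma)\).
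\end{proposition}
\begin{proof}
We can assume that the positive quantity \(\A_q^\sfd(\gamma)\) is finite. By
\eqref{eq:upper_grad} and H\"{o}lder's inequality,
\(u(\gamma_b)-u(\gamma_a)\leq\A_q^\sfd(\gamma)\|\lip_a^\sfd(u)\|_p\) for every
\(u\in\LIP_\sfd(\X)\). As the endpoints are atoms of \(\mm\), it follows that
\begin{equation}\label{eq:capacity}
f(\gamma_b)-f(\gamma_a)\leq\A_q^\sfd(\gamma)\,\sfN^\sfd(f),
\quad\text{ for every }f\in L^p(\mm).
\end{equation}
Let \(\lambda>0\) be such that
\(I\coloneqq\{i\in\N\,|\,\A_q^{\sfd_i}(\gamma)>\lambda\}\) is infinite. We have to
show that \(\lambda\leq\A_q^\sfd(\gamma)\).

\noindent\textsc{Step 1: Construction of the functions \(f_i\).}
Fix \(i\in I\). By \eqref{eq:action}, there are a partition
\(a=t_0<\dots<t_n=b\) of mesh at most \(1/i\) and numbers
\(0<\delta_k<\sfd_i(\gamma_{t_{k-1}},\gamma_{t_k})\) such that
\[
\xi\coloneqq\sum_{k=1}^n\frac{\delta_k}{t_k-t_{k-1}}\,\one_{(t_{k-1},t_k)}
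\quad\text{ satisfies }\|\xi\|_{L^q(a,b)}>\lambda.
\]
There is a non-negative step function \(\mu=\sum_k\mu_k\one_{(t_{k-1},t_k)}\) with
\[
\sum_{k=1}^n\mu_k\delta_k=\int_a^b\mu\,\xi\,\d t=1,\qquad\|\mu\|_{L^p(a,b)}<1/\lambda.
\]
Namely, we take a multiple of \(\xi^{q-1}\) if \(q<\infty\), and a multiple of the
indicator of an interval where \(\xi\) is maximal if \(q=\infty\). Let
\(\zeta_k\) be given by Lemma \ref{lem:ramp} for \(\sfd_i\), \(t_{k-1}\), \(t_k\),
and \(\delta_k\). Set \(f_i\coloneqq\sum_k\mu_k\zeta_k\). Then
\(0\leq f_i\leq1\), \(f_i(\gamma_a)=0\), \(f_i(\gamma_b)=1\), and
\(\lip_a^{\sfd_i}(f_i)\circ\gamma\leq\mu\) everywhere on \([a,b]\). Since \(\mu\)
vanishes at \(a\) and \(b\), the atoms do not contribute to the energy, and
\(\sfN^{\sfd_i}(f_i)\leq1/\lambda\).

\noindent\textsc{Step 2: Compactness and conclusion.}
Put \(c_k\coloneqq\sum_{j\leq k}\mu_j\delta_j\) for \(0\leq k\leq n\). On
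\([t_{k-1},t_k]\) we have \(c_{k-1}\leq f_i\circ\gamma\leq c_k\). Hence the
non-decreasing function \(h_i\coloneqq\sum_kc_k\one_{(t_{k-1},t_k]}\) satisfies
\[
\|f_i\circ\gamma-h_i\|_{L^1(a,b)}\leq\sum_{k=1}^n(c_k-c_{k-1})(t_k-t_{k-1})\leq1/i.
\]
By Helly's theorem, \((f_i\circ\gamma)_{i\in J}\) converges in \(L^1(a,b)\) for
some infinite set \(J\subseteq I\). These functions are equibounded and have
fixed values at \(a\) and \(b\). Thus \((f_i)_{i\in J}\) converges in
\(L^p(\mm)\) to some \(f\) with \(f(\gamma_a)=0\) and \(f(\gamma_b)=1\).
Redefining \(f_i\coloneqq f\) for \(i\notin J\), the hypothesis gives
\(\sfN^\sfd(f)\leq1/\lambda\). Then \(\lambda\leq\A_q^\sfd(\gamma)\) by
\eqref{eq:capacity}.
\end{proof}

\section{Mosco-convergence of Cheeger energies}
Our main result combines the two previous sections.

\begin{theorem}\label{thm:main}
Let \((\X,\tau)\) be a Polish space and \(\sfd\) a complete admissible distance
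with \(\tau(\sfd)=\tau\). Let \((\sfd_i)_{i\in\N}\) be admissible distances
satisfying {\rm(H1)} or {\rm(H2)}. Fix \(p\in[1,\infty)\), with conjugate exponent
\(q\). Then the following are equivalent:
\begin{itemize}
\item[\(\rm a)\)] \(\E_{\Ch,p}^{\sfd_i}\) Mosco-converges to \(\E_{\Ch,p}^\sfd\) in
\(L^p(\mm)\), for every finite Borel measure \(\mm\) on \(\X\).
\item[\(\rm b)\)] \(\E_{\Ch,p}^{\sfd_i}\) \(\Gamma\)-converges to
\(\E_{\Ch,p}^\sfd\) in \(L^p(\mm_\gamma)\), for every arc \(\gamma\).
\item[\(\rm c)\)] \(\A_q^{\sfd_i}(\gamma)\to\A_q^\sfd(\gamma)\), for every arc
\(\gamma\).
\item[\(\rm d)\)] Every unit arc \(\sigma\) satisfies
\begin{subequations}\begin{align}
&\lims_{i\to\infty}\A_\infty^{\sfd_i}(\sigma)<+\infty\quad\text{and}\quad
|\dot\sigma|_{\sfd_i}\to1\text{ in measure},&&\text{ if }p>1,\label{eq:cond_p}\\
&\lims_{i\to\infty}\A_\infty^{\sfd_i}(\sigma)\leq1,&&\text{ if }p=1.\label{eq:cond_1}
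\end{align}\end{subequations}
\end{itemize}
In particular, if \(\rm a)\) holds for one \(p\in[1,\infty)\), then it holds for
all \(p\in(1,\infty)\).

If the \(\sfd_i\) are only admissible semidistances satisfying {\rm(H1)} or
{\rm(H2)}, we still have \(\rm c)\Leftrightarrow d)\Rightarrow a)\). In both
cases, Mosco-convergence holds for a given finite measure \(\mm\) as soon as the
property in \(\rm d)\) holds for \(p\)-almost every unit arc.
\end{theorem}
\begin{proof}
We first allow semidistances. Both (H1) and (H2) imply
\(\sfd\leq\limi_i\sfd_i\) pointwise, so \eqref{eq:action} yields
\begin{equation}\label{eq:lsc_action}
\A_r^\sfd(\gamma)\leq\limi_{i\to\infty}\A_r^{\sfd_i}(\gamma),
\quad\text{ for every curve }\gamma\text{ and }r\in[1,\infty].
\end{equation}
By Lemma \ref{lem:regular}, c) is thus equivalent to the \(q\)-regularity of all
unit arcs.

We claim that a unit arc \(\sigma\colon[0,\ell]\to\X\) is \(q\)-regular if and
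only if it has the property in d). For \(p=1\) this is the definition. For
\(p>1\), \eqref{eq:cond_p} implies \eqref{eq:weights} by dominated convergence.
Conversely, let \(\sigma\) be \(q\)-regular. Then
\(\lims_i\int_0^\ell v_i^q\,\d s\leq\ell\), while
\(\limi_i\int_0^\ell v_i\,\d s\geq\ell\) by \eqref{eq:lsc_action} with \(r=1\).
Hence
\[
\lims_{i\to\infty}\int_0^\ell\big(v_i^q-1-q(v_i-1)\big)\d s\leq0.
\]
On \([0,+\infty)\), the function \(v\mapsto v^q-1-q(v-1)\) is non-negative, and it
is bounded away from \(0\) outside any neighbourhood of \(1\). Therefore
\(v_i\to1\) in measure. This proves the claim, and with it the equivalence of c)
and d).

By the claim and Propositions \ref{prop:limsup} and \ref{prop:liminf}, we obtain
the last assertion of the theorem, and in particular that d) implies a).
Clearly a) implies b). If the \(\sfd_i\) are distances, then b) implies c) by
Proposition \ref{prop:necessity} and \eqref{eq:lsc_action}. Finally,
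\eqref{eq:cond_p} does not involve \(p\), and it follows from \eqref{eq:cond_1}
because an \(\infty\)-regular arc is \(q\)-regular for every \(q\in(1,\infty)\).
\end{proof}

Infinite measures can be handled by a cut-off argument.

\begin{corollary}\label{cor:infinite}
Let \(\sfd_i\) be finite continuous semidistances satisfying {\rm(H1)} and
condition \(\rm c)\) of Theorem \ref{thm:main}. Let \(\mm\) be a Borel measure on
\(\X\). Suppose that, for some \(\bar x\in\X\), the set
\(E_R\coloneqq\bigcup_{i\in\N}B_R^{\sfd_i}(\bar x)\) has finite measure for every
\(R>0\). Then \(\E_{\Ch,p}^{\sfd_i}\) Mosco-converges to \(\E_{\Ch,p}^\sfd\) in
\(L^p(\mm)\).
\end{corollary}
\begin{proof}
Note that \(B_R^\sfd(\bar x)\subseteq E_R\), and that Theorem \ref{thm:main}
applies to \(\mm_R\coloneqq\mm|_{E_R}\). For
\(\rho\in\{\sfd,\sfd_1,\sfd_2,\ldots\}\), let
\(\eta_R^\rho\coloneqq(R-1-\rho(\cdot,\bar x))^+\wedge1\), and let \(\chi_R^\rho\)
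be the indicator of \(\{\rho(\cdot,\bar x)\geq R-2\}\). Every
\(u\in\LIP_\rho(\X)\) satisfies
\(\lip_a^\rho(\eta_R^\rho u)\leq\one_{E_R}\big(\lip_a^\rho(u)+\chi_R^\rho|u|\big)\).
By relaxation,
\begin{equation}\label{eq:cutoff}
\sfN_\mm^\rho(\eta_R^\rho g)\leq\sfN_{\mm_R}^\rho(g)+\|\chi_R^\rho g\|_{L^p(\mm_R)},
\quad\text{ for every }g\in L^p(\mm_R).
\end{equation}
Also, \(\sfN_{\mm_R}^\rho\leq\sfN_\mm^\rho\) on \(L^p(\mm)\). Fix
\(f\in L^p(\mm)\), and observe that \(\eta_R^\sfd f\to f\) and
\(\chi_R^\sfd f\to0\) in \(L^p(\mm)\) as \(R\to\infty\).

If \(f_i\rightharpoonup f\) in \(L^p(\mm)\), then \eqref{eq:cutoff} and (M1) for
\(\mm_R\) give
\[
\sfN_\mm^\sfd(\eta_R^\sfd f)\leq\limi_{i\to\infty}\sfN_\mm^{\sfd_i}(f_i)
+\|\chi_R^\sfd f\|_{L^p(\mm)}.
\]
Letting \(R\to\infty\), we get (M1) for \(\mm\). Next, let \(g_i\to f\) be a
recovery sequence in \(L^p(\mm_R)\). By (H1), we have
\(\eta_R^{\sfd_i}g_i\to\eta_R^\sfd f\) in \(L^p(\mm)\) and
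\(\lims_i\chi_R^{\sfd_i}\leq\chi_R^\sfd\) pointwise. Hence \eqref{eq:cutoff} gives
\(\sfN^+(\eta_R^\sfd f)\leq\sfN_\mm^\sfd(f)+\|\chi_R^\sfd f\|_{L^p(\mm)}\), where
\(\sfN^+\) refers to \(\mm\). Letting \(R\to\infty\), we get (M2).
\end{proof}

\begin{corollary}\label{cor:Hilbert}
Let \(\sfd_i\) be admissible semidistances satisfying {\rm(H1)} or {\rm(H2)}.
Suppose either that \(\mm\) is finite and \(2\)-almost every unit arc satisfies
\eqref{eq:cond_p}, or that the assumptions of Corollary \ref{cor:infinite} hold
with \(p=2\). If every \((\X,\sfd_i,\mm)\) is infinitesimally Hilbertian, then so
is \((\X,\sfd,\mm)\).
\end{corollary}
\begin{proof}
We argue as in \cite[Corollary 4.2]{LP21}. The functional \(\E_{\Ch,2}^\sfd\)
vanishes at \(0\) and is a \(\Gamma\)-limit of non-negative quadratic forms, so
it is a quadratic form by \cite[Theorem 11.10]{DalMaso}.
\end{proof}

\begin{remark}\label{rmk:one-sided}
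Let us spell out the two one-sided cases.

If \(\sfd_i\leq\sfd\) for all \(i\), then \eqref{eq:cond_1} is automatic. Under
(H1) or (H2), Mosco-convergence therefore holds for every \(p\in[1,\infty)\) and
every finite measure. If moreover \(\sfd_i\nearrow\sfd\), then
\(E_R=B_R^{\sfd_1}(\bar x)\) in Corollary \ref{cor:infinite}, so its assumption
on \(\mm\) just says that \(\mm\) is finite on \(\sfd_1\)-bounded sets. This is
part of the setting of \cite{LP21}, where each \((\X,\sfd_i,\mm)\) is a metric
measure space. Thus we recover \cite[Theorem 4.1]{LP21}.

If \(\sfd_i\geq\sfd\) for all \(i\), then (H2) is automatic and the
\(\sfd_i\)-speeds of unit arcs are at least \(1\). For \(p>1\), Mosco-convergence
for all finite measures is then equivalent to the following: each unit arc is
\(\sfd_i\)-Lipschitz, uniformly for large \(i\), and its \(\sfd_i\)-length tends
to its \(\sfd\)-length. The snowflaked distances of \cite[Example 4.4]{LP21}
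violate this condition on every unit arc.
\fr\end{remark}

We end with four examples on the sharpness of Theorem \ref{thm:main}.

\begin{example}\label{ex:interval}
Let \(\X=[0,1]\) with the Euclidean distance \(\sfd\), and let
\(\sfd_i(x,y)\coloneqq\big|\int_x^yv_i\,\d s\big|\). In each case below,
\(\sfd_i\to\sfd\) uniformly.
\begin{itemize}
\item[\(\rm i)\)] Let \(v_i\coloneqq1+\one_{[0,1/i]}\). Then \eqref{eq:cond_p}
holds and \eqref{eq:cond_1} fails. Thus a) is true for every \(p>1\) and false
for \(p=1\).
\item[\(\rm ii)\)] Let \(v_i\coloneqq1+\log(i)\one_{[0,1/i]}\). Then \(v_i\to1\) in
\(L^r(0,1)\) for every \(r<\infty\), but a) fails for every \(p\). Thus the
Lipschitz bound cannot be removed from \eqref{eq:cond_p}.
\item[\(\rm iii)\)] Let \(v_i(s)\coloneqq1+\frac12\sin(2\pi is)\), as in classical
one-dimensional homogenisation. The \(\sfd_i\) are uniformly bi-Lipschitz length
distances, and by the area formula the lengths of all curves converge. Still,
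a) fails for every \(p\).\fr
\end{itemize}
\end{example}

\begin{example}\label{ex:star}
Arcs cannot be replaced by arbitrary curves in c). Consider the compact set
\(\X\coloneqq\bigcup_{k\geq1}\{te_k\,|\,0\leq t\leq2^{-k}\}\subseteq\ell^1\) with
the induced distance \(\sfd\), and let
\[
\sfd_i(x,y)\coloneqq\sfd(x,y)+|x_i-y_i|^{1/2}.
\]
Then \(\sfd_i\to\sfd\) uniformly. An arc passes through the origin at most once,
so it is contained in two of the segments, and \(\sfd_i=\sfd\) on its image for
large \(i\). Hence a) holds for every \(p\geq1\). On the other hand, a
\(\sfd\)-Lipschitz curve that runs back and forth along each segment in turn
has infinite \(\sfd_i\)-length for every \(i\).
\fr\end{example}

\begin{example}\label{ex:semidistances}
For semidistances, a) does not imply c). Let \(p>1\) and \(\X=[0,1]\) with the
Euclidean distance. Let \(\phi_i\colon\X\to\X\) be the continuous map that fixes
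the points \(k/i\) and has slopes \(3,-3,3\) on the three thirds of each cell
\([k/i,(k+1)/i]\). Then \(\sfd_i(x,y)\coloneqq|\phi_i(x)-\phi_i(y)|\) satisfies
(H1). All unit arcs have \(\sfd_i\)-speed \(3\), so c) fails.

Any \(u\in\LIP_{\sfd_i}(\X)\) has the form \(U\circ\phi_i\), and
\(\lip_a^{\sfd_i}(u)=\lip_a^\sfd(U)\circ\phi_i\). Since \(\phi_i\) preserves the
Lebesgue measure on each cell, the increment of \(u\) over a cell is at most the
integral of \(\lip_a^{\sfd_i}(u)\) over that cell, in absolute value.
Consequently, \eqref{eq:key} holds with \(v_i\) replaced by the function equal to
\(3\) within distance \(1/i\) of \(\{0,\ell\}\) and to \(1\) elsewhere. These
functions satisfy \eqref{eq:weights}, so the proof of Proposition
\ref{prop:liminf} gives (M1) for every finite measure. By Proposition
\ref{prop:limsup}, a) holds.
\fr\end{example}

\begin{example}\label{ex:extended}
For extended distances, (H2) cannot be replaced by pointwise convergence. Let
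\(\X=[0,1]^2\) with the Lebesgue measure, and let \(\sfd\coloneqq+\infty\) off the
diagonal, so that \(\E_{\Ch,p}^\sfd=0\). The distances \(\sfd_i\) induced by the
norms \(|x_1|+i^2|x_2-x_1/i|\) converge pointwise to \(\sfd\), and c) holds by
\eqref{eq:lsc_action}. The vector \((1,1/i)\) has norm \(1\), whence
\(\lip_a^{\sfd_i}(u)\geq|\partial_1u+i^{-1}\partial_2u|\) a.e. It follows that
\(\sfN^+(f)=0\) forces \(\partial_1f=0\) in the sense of distributions. Thus (M2)
fails for \(f(x)\coloneqq x_1\).
\fr\end{example}

\end{document}
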